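\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conditionA}{A\kern-0.1mm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathbf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Reduction of matrix products to random walks]{Products of random matrices are random walks up to a stationary change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

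\begin{abstract}
Let $G_n=g_n\ldots g_1$ be a product of independent and identically distributed (i.i.d.) random matrices. For positive matrices satisfying a Furstenberg--Kesten condition, we prove that the logarithm of every coefficient of $G_n$ equals a sum of i.i.d.\ real variables, plus stationary boundary terms and an exponentially small error. No moment is assumed. For invertible matrices generating a semigroup with connected reductive Zariski closure, we prove that $G_n=C_nD_n\ldots D_1C_0^{-1}$, with $(C_n)$ stationary and $D_n$ diagonal. The $D_n$ are i.i.d.\ under a moment of any order greater than one, and they are regenerative without any moment condition. For positive matrices we also obtain a Berry--Esseen theorem and a recurrence criterion, both free of moments. The proofs rest on a local limit theorem conditioned on the unordered collection of factors.
\end{abstract}

\maketitle

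\section{Introduction and main results}

\subsection{Background and objectives}

Fix $d\ge2$. Let $(g_n)_{n\in\Z}$ be i.i.d.\ real $d\times d$ matrices with law $\mu$, let $\Gamma_\mu$ be the semigroup generated by the support of $\mu$, and put $G_n=g_n\ldots g_1$. We write $g\cdot v=gv/\|gv\|$. For positive matrices, $\|v\|$ and $\|g\|$ denote the sum of the entries, and $\cS=\{v\in\R^d_+:\|v\|=1\}$. For invertible matrices they denote the Euclidean and operator norms. Positive constants $c,C$ may change at each occurrence.

Since the work of Furstenberg and Kesten \cite{FK}, the guiding principle of the subject has been that $\log|\la f,G_nv\ra|$ behaves like a sum of i.i.d.\ variables. This principle has been confirmed one limit theorem at a time, see \cite{LeP,BL,Hen,BQ}. For positive matrices, Xiao, Grama and Liu \cite{XGL} obtained the Berry--Esseen theorem, the Edgeworth expansion, local limit theorems and precise large deviations for the coefficients. Recent results for invertible matrices include \cite{CSXZ,GQX,Jir26}. Convergence to stable laws is due to Hennion and Herv\'e \cite{HH08} for positive matrices and to P\'eneau \cite{Pen26} for invertible ones. Each of these theorems imposes a moment or tail condition which forces a limit law.

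Our objective is to prove the principle itself, as an identity between trajectories which holds whether or not a limit law exists. The theorem of Oseledets \cite{Ose} and the random Perron--Frobenius theorem \cite{AGD} provide stationary vectors $a_n$ and numbers $Y_n$ such that
\[
g_na_{n-1}=e^{Y_n}a_n .
\]
The $Y_n$ obtained in this way are dependent. Rescaling $a_n$ changes $Y_n$ by a coboundary, and Gordin's method \cite{Gor} uses this freedom to produce martingale differences. We show that, on a larger probability space, it can produce \emph{independent} variables. The closest earlier results known to us are strong invariance principles such as \cite{CDM}. They compare the product with a Brownian motion, require more than two moments, and have an error bound that grows with $n$.

Below, the phrase \emph{on a stationary extension} means that $(g_n)$ and all the other sequences mentioned are defined on one probability space and are jointly stationary. We always write $W_n=Y_1+\dots+Y_n$.

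\subsection{Positive matrices}

We use the weak Furstenberg--Kesten condition of \cite{XGL}.

\begin{conditionA}
There is $\varkappa>1$ such that $\mu$-almost every $g$ has positive entries and satisfies $\max_i g^{i,j}\le\varkappa\min_i g^{i,j}$ for each $j$.
\end{conditionA}

\begin{theorem}\label{T-pos}
Assume {\bf A1}. There are a bounded measurable function $\beta$ and a number $\tau\ge0$ with the following property. On a stationary extension there exist vectors $a_n,a_n^*$ with positive entries, and i.i.d.\ variables $Y_n$ distributed as
\begin{equation}\label{Y}
Y=\log\|g_1\|+\beta(g_1)+\tau Z,\qquad Z\sim\mathcal N(0,1)\text{ independent of }g_1,
\end{equation}
such that almost surely $g_na_{n-1}=e^{Y_n}a_n$ and, for all $n\ge1$ and $f,v\in\R^d_+\setminus\{0\}$,
\begin{equation}\label{PF}
\bigl|\log\la f,G_nv\ra-W_n-\log\la f,a_n\ra-\log\la a_0^*,v\ra\bigr|\le Ce^{-cn}.
\end{equation}
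\end{theorem}

There is no moment assumption and no non-arithmeticity assumption. The proof gives $Y_n=\log\|g'_n\|+\beta(g'_n)+z_n$. Here $(g'_n)$ is an i.i.d.\ sequence obtained by permuting $(g_n)$ inside consecutive finite intervals, and $(z_n)$ is an i.i.d.\ Gaussian sequence independent of $(g'_n)$. Thus the whole effect of the order of the factors is an independent Gaussian walk.

By \eqref{PF}, the differences $\log\la f,G_nv\ra-W_n$ are tight. Hence the two sequences have the same limit laws along every subsequence, for every centering and every scaling that tends to infinity.

\subsection{Invertible matrices}

Let $\mu$ be a probability measure on $\GL_d(\R)$, and put $\chi(g)=\log(\|g\|\|g^{-1}\|)$. Part of our results uses the following condition, which allows infinite variance.

\begin{conditionA}
There is $\alpha>1$ such that $\int\chi(g)^\alpha\mu(dg)<\infty$.
\end{conditionA}

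Take i.i.d.\ pairs $(L_k,R_k)$, where $L_k\ge1$ is an integer with an exponential moment and $R_k$ is a random vector. Concatenate the blocks $(0,\dots,0,R_k)$ of lengths $L_k$. We call the stationary version of the resulting sequence \emph{regenerative}.

\begin{theorem}\label{T-diag}
Assume that the Zariski closure of $\Gamma_\mu$ is a connected reductive algebraic group.

\noindent 1. On a stationary extension there exist invertible matrices $C_n$ and positive diagonal matrices $D_n$ such that $(\log D_n)$ is regenerative and
\begin{equation}\label{Floq}
G_n=C_n\,D_n\ldots D_1\,C_0^{-1}\qquad\text{for all }n\ge1 .
\end{equation}

\noindent 2. Under {\bf A2}, the identity \eqref{Floq} can be achieved with i.i.d.\ positive diagonal matrices $D_n$.
\end{theorem}

This is a random counterpart of Floquet's theorem. It applies in particular to every Zariski dense walk on $\mathrm{SL}_d(\R)$ or on a symplectic group. For the coefficients, the usual algebraic assumptions suffice.

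\begin{theorem}\label{T-coef}
Assume that $\Gamma_\mu$ is strongly irreducible and proximal.

\noindent 1. On a stationary extension there exist non-zero vectors $a_n$ and a regenerative sequence $(Y_n)$ such that $g_na_{n-1}=\pm e^{Y_n}a_n$ and, for all $f,v\in\R^d\setminus\{0\}$,
\begin{equation}\label{tight}
\lim_{A\to\infty}\limsup_{n\to\infty}\P\Bigl(\bigl|\log|\la f,G_nv\ra|-W_n\bigr|>A\Bigr)=0 .
\end{equation}

\noindent 2. Under {\bf A2}, the same holds with i.i.d.\ variables $Y_n$ of the form \eqref{Y}, where $\beta\in L^p(\mu)$ for some $p>2$.
\end{theorem}

The moment-free statements come from a reduction to positive matrices. By Proposition \ref{P-ren}, every strongly irreducible and proximal walk can be cut into i.i.d.\ words whose products satisfy {\bf A1}, up to sign, in a fixed basis.

We do not claim that {\bf A2} is optimal in the second parts of these theorems. Our couplings look into the future, and we prove no integrability for $\log\|a_n\|$ or $\log\|C_n\|$. In particular, the theorems do not transfer large deviation estimates.

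\subsection{Applications}

The walk $W_n$ approximates the coefficients at the Berry--Esseen rate. Put $\epsilon=1/(\varkappa d)$ and $\cS_\epsilon=\{v\in\cS:\min_iv_i\ge\epsilon\}$.

\begin{theorem}\label{T-BE}
Assume {\bf A1} and that $Y$ is not almost surely constant. Then, for all $n\ge1$, $f\in\cS$ and $v\in\cS_\epsilon$,
\[
\sup_{y\in\R}\bigl|\P(\log\la f,G_nv\ra\le y)-\P(W_n\le y)\bigr|\le\frac{C}{\sqrt n}.
\]
The same bound holds with $\|G_n\|$ or the spectral radius $\rho(G_n)$ in place of $\la f,G_nv\ra$. If the ratios of all the entries of $g_1$ are bounded, it holds for all $v\in\cS$.
\end{theorem}

Under a third moment, the classical Berry--Esseen theorem for $W_n$ turns this into the bound of \cite[Theorem 1.2]{XGL} for these vectors. In the same way, every rate of convergence to a normal or stable law known for i.i.d.\ sums carries over, up to $O(n^{-1/2})$.

The next result needs the comparison of trajectories. Put $\bar\beta=\int\beta\,d\mu$. We shall see that $\bar\beta=\iint\log(\|gv\|/\|g\|)\,\mu(dg)\nu(dv)$, where $\nu$ is the stationary measure on $\cS$.

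\begin{theorem}\label{T-rec}
Assume {\bf A1}, and let $f,v\in\R^d_+\setminus\{0\}$. If the random walk with steps $\log\|g_n\|+\bar\beta$ is recurrent, then $\liminf_n|\log\la f,G_nv\ra|<\infty$ almost surely. Otherwise $|\log\la f,G_nv\ra|\to\infty$ almost surely.
\end{theorem}

Let us describe the method. We condition on the factors $g_1,\dots,g_n$ \emph{without their order}. This freezes the heavy-tailed part of the product. In Section \ref{S-llt} we show that what remains is Gaussian at unit scale, up to a relative entropy $O(n^{-c})$. These errors are summable over dyadic scales. In Section \ref{S-coup} we therefore run the dyadic scheme of Koml\'os, Major and Tusn\'ady \cite{KMT}, with Marton's coupling \cite{Mar} in place of the quantile coupling. The two trajectories then coincide at a stationary set of times, so that no error accumulates. Sections \ref{S-pos} and \ref{S-inv} treat positive and invertible matrices.

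\section{A local limit theorem conditioned on the unordered factors}\label{S-llt}

In this section and the next, $x=(x_i)_{i\in\Z}$ is an i.i.d.\ sequence of \emph{letters} with law $\mu$ in a Polish space. We denote the shift by $T$ and put $\cF_n=\sigma(x_i:i\le n)$.

\subsection{Preliminary statements}

For a function $b$ of $x$ with values in $\R^k$, put $b^{[m]}=\E(b\,|\,x_{-m},\dots,x_0)$. We call $b$ \emph{regular} if it is $\cF_0$-measurable and, for some $p\in(2,3]$,
\begin{equation}\label{reg}
b\in L^p,\qquad\|b-b^{[m]}\|_p\le Ce^{-cm}\quad(m\ge0).
\end{equation}
Fix such a function. For $m\ge1$, the variable $b^{[m-1]}\circ T^m$ is independent of $\cF_0$. Hence $\|\E(b\circ T^m|\cF_0)-\E b\|_p\le Ce^{-cm}$, and we may define, in $L^p$,
\begin{equation}\label{beta}
\beta(x_0)=\E b+\sum_{m\ge0}\E(b\circ T^m-\E b\,|\,x_0),\qquad h=b-\beta(x_0),\qquad M_n=\sum_{i=1}^nh\circ T^i .
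\end{equation}
The function $h$ is regular and centered, and $\sum_{m\ge0}\E(h\circ T^m|x_0)=0$. Therefore
\begin{equation}\label{deg}
\|\E(M_n|x_i)\|_p\le Ce^{-c(n-i)},\qquad1\le i\le n .
\end{equation}
Following Gordin \cite{Gor}, let $\psi=\sum_{m\ge1}\E(h\circ T^m|\cF_0)\in L^p$. Then
\begin{equation}\label{gordin}
h=h_0+\psi\circ T^{-1}-\psi,\qquad\text{where }\E(h_0|\cF_{-1})=0 .
\end{equation}
Put $\Sigma=\Cov(h_0)$. By Burkholder's inequality and orthogonality,
\begin{equation}\label{mom}
\|M_n\|_p\le C\sqrt n,\qquad\Cov(M_n)=n\Sigma+O(\sqrt n).
\end{equation}

In the rest of this section we assume that $\Sigma$ is the identity matrix. Let
\[
N_n=\sum_{i=1}^n\delta_{x_i},\qquad\cH_n=\sigma(\cF_0,N_n),\qquad\Phi_n(t)=\E\bigl(e^{i\la t,M_n\ra}\,\big|\,\cH_n\bigr).
\]
Given $\cH_n$, the letters $x_1,\dots,x_n$ are arranged in a uniformly random order.

\subsection{Estimates of the conditional characteristic function}

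\begin{lemma}\label{L-low}
For $|t|\le(\log n)^2/\sqrt n$, we have $\|\Phi_n(t)-e^{-n|t|^2/2}\|_2\le Cn^{-c}$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large.

\textit{Step 1: independent blocks.} Let $a=\lfloor n^{2/3}\rfloor$, $q=\lfloor n/a\rfloor$ and $n'=qa$. Cut $[1,n']$ into $q$ blocks of length $a$. Let $s_j$ be the conditional expectation of $M_{ja}-M_{(j-1)a}$ given the letters of the $j$-th block. The $s_j$ are i.i.d.\ and centered, and $\|s_1-M_a\|_p\le C$ by \eqref{reg}. Thus $\|M_n-\sum_js_j\|_2\le Cn^{1/3}$. So we may replace $e^{i\la t,M_n\ra}$ by
\[
F=\prod_{j=1}^q\varphi_j,\qquad\varphi_j=e^{i\la t,s_j\ra}.
\]
Taylor's formula and \eqref{mom} give $|\E\varphi_1-e^{-a|t|^2/2}|\le C|t|^2\sqrt a+C(|t|\sqrt a)^p$. Multiplying by $q$ and using $p>2$, we get $|\E F-e^{-n|t|^2/2}|\le Cn^{-c}$.

Let $\Pi$ be the orthogonal projection that averages over the permutations of $x_1,\dots,x_{n'}$. Then $\Pi F$ is the conditional expectation of $F$ given $N_{n'}$ and all the letters outside $[1,n']$. These data generate a $\sigma$-field containing $\cH_n$. It remains to show that $\|\Pi F-\E F\|_2\le Cn^{-c}$.

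\textit{Step 2: symmetrization.} Write Hoeffding's orthogonal decomposition \cite{Hoe} as $F=\sum_{S\subseteq[1,n']}F_S$. Here $F_S$ depends only on $(x_i)_{i\in S}$ and is centered in each of these variables. Let $K=q^{1/3}$. We split the non-empty sets $S$ into three classes.

The first class consists of the sets that meet some block in exactly one point. Since $F_S$ is a product of components of the $\varphi_j$, and $\|\varphi_j\|_2=1$, the sum of $\|F_S\|_2^2$ over this class is at most $q\sum_i\|(\varphi_1)_{\{i\}}\|_2^2$. By \eqref{deg}, we have $\sum_i\|\E(s_1|x_i)\|_2^2\le C$. Also $|e^{iy}-1-iy|^2\le C|y|^p$. The sum over the first class is therefore at most
\[
Cq\bigl(|t|^2+(|t|\sqrt a)^p\bigr)\le Cn^{-c}.
\]

The second class consists of the remaining sets with $|S|>K$. Let $F^{(i)}$ be obtained from $F$ by resampling $x_i$. By \eqref{reg}, this operation changes $M_a$, and hence $\sum_js_j$, by $O(1)$ in $L^2$. Thus
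\[
\sum_S|S|\,\|F_S\|_2^2=\frac12\sum_i\|F-F^{(i)}\|_2^2\le Cn|t|^2 ,
\]
and the sum of $\|F_S\|_2^2$ over the second class is at most $C(\log n)^4/K$.

Each set of the third class has size $r\le K$ and contains two points of one block. Such sets form a proportion at most $r^2/q$ of the sets of size $r$. Let $H_r$ be the sum of the $F_S$ over the sets of the third class with size $r$. The components of the symmetric function $\Pi H_r$ are indexed by the sets of size $r$, and they all have the same norm. By the Cauchy--Schwarz inequality,
\[
\|\Pi H_r\|_2^2=\la\Pi H_r,H_r\ra\le(r^2/q)^{1/2}\,\|\Pi H_r\|_2\,\|H_r\|_2 .
\]
Hence $\|\Pi\sum_rH_r\|_2^2\le K^2/q=q^{-1/3}$. Since $\Pi$ is a contraction, the three bounds prove the lemma.
\end{proof}

For larger frequencies we use conditional independence of separated windows, as in \cite{Jir16}.

\begin{lemma}\label{L-high}
There is $\delta>0$ such that $\E|\Phi_n(t)|\le Cn^{-k}$ for $(\log n)^2/\sqrt n\le|t|\le\delta$.
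\end{lemma}

\begin{proof}
Let $x^\pi$ be obtained from $x$ by an independent uniform permutation of $x_1,\dots,x_r$. A superscript $\pi$ indicates evaluation at $x^\pi$. Put
\[
\Delta_r=\sum_{i\ge1}\bigl(h(T^ix)-h(T^ix^\pi)\bigr).
\]
By \eqref{reg}, $\|\Delta_r-(M_r-M_r^\pi)\|_2\le C$ uniformly in $r$. Suppose that $\la e,\Delta_r\ra=0$ almost surely for a unit vector $e$. Then, for $t=e/\sqrt r$,
\[
\E|\Phi_r(t)|^2=\E\cos\la t,M_r-M_r^\pi\ra\ge1-C/r .
\]
By Lemma \ref{L-low}, the left side tends to $\exp(-1)$ uniformly in $e$. So we can fix $r$ for which no such vector exists. Truncating $\Delta_r$, we find $c_0,\delta>0$ such that $\E\cos\la t,\Delta_r\ra\le1-2c_0|t|^2$ for $|t|\le\delta$.

Let $n$ be large, and let $m=\lceil A\log n\rceil$ with $A$ a large constant. Replacing $h$ by $h^{[m]}$ in $M_n$ changes $\Phi_n(t)$ by $O(n^{-k})$ in $L^1$. Consider the windows $j(r+m)+[1,r]$ for $0\le j<J=\lfloor n/(r+m)\rfloor$. Let $\mathcal K\supseteq\cH_n$ be generated by the letters outside the windows and by the unordered content of each window. Put
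\[
U_j=\sum_{i=1}^{r+m}h^{[m]}\circ T^{j(r+m)+i},\qquad\phi_j=\E\bigl(e^{i\la t,U_j\ra}\,\big|\,\mathcal K\bigr).
\]
The variable $U_j$ involves no window other than the $j$-th one, and $\sum_{i\le n}h^{[m]}\circ T^i-\sum_jU_j$ is $\mathcal K$-measurable. So the conditional characteristic function given $\mathcal K$ has modulus $\prod_j|\phi_j|$. The $\phi_j$ with $j$ even depend on disjoint sets of letters, and are therefore i.i.d. Moreover, for $A$ large,
\[
\E|\phi_0|^2=\E\cos\la t,U_0-U_0^\pi\ra\le1-2c_0|t|^2+Cme^{-cm}\le1-c_0|t|^2 .
\]
It follows that $\E\prod_j|\phi_j|\le\exp(-c_0|t|^2J/4)\le\exp(-c(\log n)^3)$.
\end{proof}

\subsection{The entropy bound}

Let $(\xi_i)_{i\in\Z}$ be i.i.d.\ and independent of $x$. We choose their law to have a symmetric density, moments of all orders, and a characteristic function vanishing for $|t|\ge\delta$. The normalized square of a real even function whose Fourier transform is smooth and supported in $\{|t|<\delta/2\}$ is such a density. Write $D(\cdot\|\cdot)$ for relative entropy, and $\gamma_n$ for the centered Gaussian law with covariance $nI$.

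\begin{proposition}\label{P-ent}
For all $n\ge1$,
\[
e_n:=\E\,D\bigl(\operatorname{law}(M_n+\xi_n-\xi_0\,|\,\cH_n,\xi_0)\,\big\|\,\gamma_n\bigr)\le Cn^{-c}.
\]
\end{proposition}

\begin{proof}
Let $q_n$ be the conditional density of $X=(M_n+\xi_n)/\sqrt n$ given $\cH_n$. Let $\phi$ be the standard Gaussian density, and put $\varepsilon=\|q_n-\phi\|_\infty$. The Fourier transform of $q_n$ is supported in the ball of radius $\delta\sqrt n$. Fourier inversion and Lemmas \ref{L-low} and \ref{L-high} give $\E\varepsilon\le Cn^{-c_1}$ for some $c_1>0$. Differential entropy is invariant under translation, and $\xi_0$ is centered and independent of $X$. Hence
\[
e_n=\E\log\frac{q_n(X)}{\phi(X)}+\frac{\E|\xi_0|^2}{2n}\le\E\log\Bigl(1+\frac{\varepsilon}{\phi(X)}\Bigr)+\frac Cn .
\]
The event $B=\{|X|^2\le c_1\log n\}$ contributes at most $Cn^{c_1/2}\E\varepsilon$ to the last expectation. Integrating $q_n\ge\phi-\varepsilon$ over the corresponding ball shows that $\P(B^c)\le Cn^{-c}$. On $B^c$ the integrand is at most $\varepsilon+C(1+|X|^2)$. Since $\|X\|_p\le C$, H\"older's inequality finishes the proof.
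\end{proof}

\section{Coupling by rearrangement}\label{S-coup}

We now turn Proposition \ref{P-ent} into an identity between trajectories. The matrix $\Sigma$ is again arbitrary.

\begin{theorem}\label{T-coup}
Let $b$ be regular, with $\beta,h,\Sigma$ as above. On a stationary extension of $x$ there exist i.i.d.\ pairs $(x'_n,z_n)$ with law $\mu\otimes\mathcal N(0,\Sigma)$, vectors $\zeta_n$, and a random set $\cC\subseteq\Z$ with $\P(\cC\cap[0,n]=\emptyset)\le Cn^{-c}$, such that the following holds. For all $s<t$ in $\cC$, the word $(x'_i)_{s<i\le t}$ is a permutation of $(x_i)_{s<i\le t}$, and
\begin{equation}\label{cut}
\sum_{s<i\le t}\bigl(h(T^ix)-z_i\bigr)=\zeta_t-\zeta_s .
\end{equation}
Consequently, for every measurable function $\ell$ of one letter, integrable or not, there is a jointly stationary sequence $(u_n)$ such that
\begin{equation}\label{cob}
\ell(x_n)+b(T^nx)=Y_n+u_n-u_{n-1},\qquad Y_n=\ell(x'_n)+\beta(x'_n)+z_n .
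\end{equation}
\end{theorem}

We use Marton's inequality \cite{Mar} in the following form. If $Q$ is a product measure on a product of $J$ Polish spaces, then any probability measure $P$ can be coupled with $Q$ so that the expected number of unequal coordinates is at most $(JD(P\|Q)/2)^{1/2}$. The coupling consists of successive maximal couplings, so it depends measurably on parameters.

\begin{proof}
By \eqref{gordin}, the component of $h$ in the kernel of $\Sigma$ telescopes, and it can be absorbed in $\zeta$. If $\Sigma=0$, take $x'=x$ and $\cC=\Z$. Otherwise, a linear change of coordinates on the range of $\Sigma$ lets us assume that $\Sigma=I$.

\textit{Step 1: interpolating laws.} Fix $K\ge1$. For $0\le t\le2^K$, consider the paths
\[
X_t=(N_t,\;M_t+\xi_t-\xi_0),\qquad X'_t=\Bigl(\sum_{i=1}^t\delta_{x'_i},\;\sum_{i=1}^tz_i\Bigr).
\]
The second path is a random walk. Let $Q_n=\operatorname{law}(N_n)\otimes\gamma_n$ be the law of $X'_n$. The bridges of $X'$ are defined for all endpoints: the given letters are put in a uniformly random order, and the second coordinate is an independent Gaussian bridge.

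For $0\le l\le K$, let $P_l$ be the law of the path which is distributed as $X$ at the multiples of $2^l$, and which follows independent bridges of $X'$ between them. In particular, $P_0$ is the law of $X$.

\textit{Step 2: consecutive scales.} Let $l<K$, $n=2^l$ and $J=2^{K-l-1}$. Let $I_1,\dots,I_{2J}$ be the increments of $X$ over consecutive intervals of length $n$. Condition $I_j$ on all the letters and all the $\xi_i$ up to time $(j-1)n$. Its first coordinate is independent of these data. So the expected relative entropy of its conditional law with respect to $Q_n$ equals $e_n$. By convexity and the chain rule,
\[
D\bigl(\operatorname{law}(I_1,\dots,I_{2J})\,\big\|\,Q_n^{\otimes2J}\bigr)\le2Je_n .
\]
Now condition on the $J$ sums $I_{2j-1}+I_{2j}$. Under $Q_n^{\otimes 2J}$, the midpoints are then independent and follow the bridge laws. By the chain rule again, the expected relative entropy of the true conditional law of the midpoints with respect to this product is at most $2Je_n$. Marton's inequality and Jensen's inequality give a coupling in which the expected proportion of unequal midpoints is at most $\sqrt{e_n}$. Where the midpoints agree, we use the same bridges.

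We have coupled $P_l$ and $P_{l+1}$ so that the paths agree at all multiples of $2^{l+1}$. They also agree on all the dyadic intervals of length $2^{l+1}$, except for an expected proportion at most $\sqrt{e_{2^l}}$ of them. By Pinsker's inequality, $P_K$ and the law of $X'$ can be coupled so that the paths are equal with probability at least $1-\sqrt{e_{2^K}}$.

\textit{Step 3: gluing.} Compose these couplings, and attach the full sequences $x$ and $\xi$ to $X$ through their conditional law. This gives a coupling of $(x,\xi)$ with $X'$. Let $\cC_K=\{t:X_t=X'_t\}$. A multiple of $2^l$ can fail to belong to $\cC_K$ only through a disagreement at some level $l'\ge l$. By Proposition \ref{P-ent}, the expected proportion of multiples of $2^l$ in $[0,2^K)$ that lie outside $\cC_K$ is at most
\begin{equation}\label{sum}
\sum_{l'\ge l}\sqrt{e_{2^{l'}}}\le C2^{-cl}.
\end{equation}
For $s<t$ in $\cC_K$, the permutation property and \eqref{cut} hold with $\zeta=-\xi$.

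\textit{Step 4: stationarity.} Extend $(x'_n,z_n)$ to an i.i.d.\ sequence indexed by $\Z$. Shift the sequence
\[
\bigl(x_n,\;h(T^nx),\;\xi_n,\;x'_n,\;z_n,\;1_{\cC_K}(n)\bigr)_{n\in\Z}
\]
by an independent uniform integer of $[0,2^K)$. The joint law of the first three coordinates does not depend on $K$, and neither does that of the next two. Hence these laws are tight. Any limit point as $K\to\infty$ is stationary and has the same two marginals.

The permutation property and \eqref{cut} are closed conditions on the displayed sequence, so they pass to the limit. Every interval of length $n\ge2^l$ contains a multiple of $2^l$, so \eqref{sum} gives $\P(\cC\cap[0,n]=\emptyset)\le Cn^{-c}$. In particular, $\cC$ is almost surely unbounded in both directions.

Finally, for $s\in\cC$ with $s\le n$, put
\[
u_n=\zeta_s+\sum_{s<i\le n}\bigl(\ell(x_i)+b(T^ix)-Y_i\bigr).
\]
Between two points of $\cC$, the terms involving $\ell+\beta$ cancel by the permutation property. Together with \eqref{cut}, this shows that $u_n$ does not depend on $s$. So $(u_n)$ is stationary and satisfies \eqref{cob}.
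\end{proof}

\section{Proofs for positive matrices}\label{S-pos}

Throughout this section we assume {\bf A1} and take $x_n=g_n$.

\subsection{Proof of Theorem \ref{T-pos}}

Almost every $g$ maps $\cS$ into $\cS_\epsilon$, which has finite diameter for Hilbert's projective metric $d_H$. By Birkhoff's theorem \cite{Bir}, these maps contract $d_H$ by a common factor $\theta<1$. Also, for $v,v'\in\cS_\epsilon$ and $f\in\R^d_+\setminus\{0\}$,
\begin{equation}\label{lip}
\Bigl|\log\frac{\la f,v\ra}{\la f,v'\ra}\Bigr|\le d_H(v,v'),\qquad
\Bigl|\log\frac{\|gv\|}{\|gv'\|}\Bigr|\le d_H(v,v'),\qquad
\epsilon\|g\|\le\|gv\|\le\|g\| .
\end{equation}
Thus $v_n=\lim_{m\to\infty}(g_n\ldots g_{n-m})\cdot v$ exists, has law $\nu$, and satisfies $v_n=g_n\cdot v_{n-1}$. The function
\begin{equation}\label{b}
b=\log\bigl(\|g_0v_{-1}\|/\|g_0\|\bigr)
\end{equation}
is bounded, and $|b-b^{[m]}|\le C\theta^m$. Hence $b$ is regular, $\beta$ is bounded, $\bar\beta=\E b$, and \eqref{deg} holds in $L^\infty$.

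Apply Theorem \ref{T-coup} with $\ell(g)=\log\|g\|$, and put $\tau^2=\Sigma$. We obtain $\log\|g_nv_{n-1}\|=Y_n+u_n-u_{n-1}$. So $a_n=e^{u_n}v_n$ satisfies $g_na_{n-1}=e^{Y_n}a_n$, and
\begin{equation}\label{S}
S_n:=\log\|G_nv_0\|=W_n+u_n-u_0 .
\end{equation}
For $n\ge1$ we have $d_H(G_n\cdot v,v_n)\le C\theta^n$. By \eqref{lip}, the sequence $\log(\|G_nv\|/\|G_nv_0\|)$ converges to a finite limit, with error at most $C\theta^n$. The ratio is linear in $v$, so the limit is $\log\la y_0,v\ra$ for a vector $y_0$ with positive entries. Put $a_n^*=e^{-u_n}\,y_0\circ T^n$. The identity $\la f,G_nv\ra=\|G_nv\|\la f,G_n\cdot v\ra$, together with \eqref{lip} and \eqref{S}, gives \eqref{PF}. \qed

\subsection{Proof of Theorem \ref{T-BE}}

We use the spectral method \cite{HH01}, treating the heavy-tailed part as a separate perturbation parameter. Put $H(g,v)=\log(\|gv\|/\|g\|)-\beta(g)$. For $z\in\mathbb C$ and a complex function $w\in L^1(\mu)$ with mean zero, define
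\[
P_{w,z}\varphi(v)=\int(1+w(g))\,e^{zH(g,v)}\varphi(g\cdot v)\,\mu(dg)
\]
on the Lipschitz functions on $\cS_\epsilon$. By \eqref{lip}, this operator is holomorphic in $(w,z)$. By contraction, $P_{0,0}$ has the simple eigenvalue $1$, and the rest of its spectrum lies in a smaller disc. Analytic perturbation theory gives, near $(0,0)$,
\begin{equation}\label{pert}
\E\Bigl[e^{zM_n}\prod_{i=1}^n(1+w(g_i))\Bigr]=\nu(P_{w,z}^n1)=A(w,z)\lambda(w,z)^n+r_n(w,z).
\end{equation}
Here $A,\lambda,r_n$ are bounded holomorphic functions, and $|r_n|\le Ce^{-cn}$.

Since $P_{w,0}1=1$, we have $A=\lambda=1$ and $r_n=0$ when $z=0$. By the Schwarz lemma, $A=1+O(|z|)$ and $|r_n|\le C|z|e^{-cn}$, and $\log\lambda$ is divisible by $z$. The Taylor polynomial of degree two of the logarithm of the left side of \eqref{pert} is
\[
\frac{z^2}2\,\E M_n^2+z\sum_{i=1}^n\E\bigl(M_nw(g_i)\bigr).
\]
By the $L^\infty$ form of \eqref{deg}, the last sum is bounded in $n$. Dividing by $n$ and letting $n\to\infty$ identifies the Taylor polynomial of $\log\lambda$. We conclude that
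\begin{equation}\label{lam}
\log\lambda(w,z)=\tau^2z^2/2+O\bigl(|z|(\|w\|_1^2+|z|^2)\bigr).
\end{equation}

Let $\varphi_0$ and $\varphi$ be the characteristic functions of $\log\|g_1\|+\beta(g_1)$ and of $Y$, and put $\omega(t)=-\log|\varphi(t)|$. For small $t$, take
\[
z=it,\qquad w(g)=e^{it(\log\|g\|+\beta(g))}/\varphi_0(t)-1 .
\]
Then $\|w\|_1^2\le|\varphi_0(t)|^{-2}-1\le C\omega(t)$. Also $t^2\le C\omega(t)$, because $Y$ is not constant. Multiplying \eqref{pert} by $\varphi_0(t)^n$ and using \eqref{lam}, we find $\delta>0$ such that, for $|t|\le\delta$,
\[
\bigl|\E e^{itS_n}-\varphi(t)^n\bigr|\le C|t|(1+n\omega(t))e^{-n\omega(t)/2}+C|t|e^{-cn}\le C|t|e^{-cnt^2}.
\]

Let $\xi$ be an independent integrable variable whose characteristic function is supported in $[-\delta,\delta]$. By Fourier inversion, $S_n+\xi$ and $W_n+\xi$ have densities bounded by $C/\sqrt n$, and their distribution functions differ by at most $C/\sqrt n$. The density bound implies that $S_n$ and $W_n$ fall in any unit interval with probability at most $C/\sqrt n$. Hence adding $\xi$, or any bounded variable, changes their distribution functions by $O(n^{-1/2})$.

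It remains to check that the logarithms of the quantities in the theorem are at bounded distance from $S_n$. This follows from $\epsilon^2\|G_n\|\le\la f,G_nv\ra\le\|G_n\|$, and from the last inequality of \eqref{lip}, applied to $G_n$ with the vector $v_0$ and with the Perron vector of $G_n$. If all the entries of $g_1$ are comparable, then the vectors $g_1v$, $v\in\cS$, are comparable coordinatewise, which gives the last assertion. \qed

\subsection{Proof of Theorem \ref{T-rec}}

The difference $\log\la f,G_nv\ra-S_n$ is almost surely bounded in $n$, so we study $S_n$. By Hopf's decomposition, the partial sums of a stationary real sequence tend to infinity in modulus almost surely if and only if the associated skew product on $\Omega\times\R$ is totally dissipative. By \eqref{S}, the skew products of $S_n$ and $W_n$ are conjugate through translation by $u_0$. Moreover, the event $\{|S_n|\to\infty\}$ has probability zero or one, by ergodicity of $(g_n)$. It therefore suffices to show that the walks with steps $Y$ and $X=\log\|g_1\|+\bar\beta$ are both recurrent or both transient.

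If $X$ is bounded, this holds because $\E X=\E Y$. Otherwise neither variable is constant. Let $\varphi_X,\varphi_Y$ be their characteristic functions. Put
\[
\eta_X=\|e^{itX}-1\|_2=\bigl(2\operatorname{Re}(1-\varphi_X(t))\bigr)^{1/2},
\]
and define $\eta_Y$ in the same way. For small $t$, both numbers are at least $c|t|$. The variable $R=Y-X$ is centered and square integrable. So $|\eta_X-\eta_Y|\le C|t|$, which makes $\eta_X$ and $\eta_Y$ comparable, and
\[
|\varphi_Y-\varphi_X|\le\bigl|\E(e^{itX}-1)(e^{itR}-1)\bigr|+|\E e^{itR}-1|\le C|t|\eta_X+Ct^2\le C\min(\eta_X^2,\eta_Y^2).
\]
Thus $|1-\varphi_X|$ and $|1-\varphi_Y|$ are comparable near $0$, and so are $\operatorname{Re}(1-\varphi_X)^{-1}$ and $\operatorname{Re}(1-\varphi_Y)^{-1}$. By the criterion of Ornstein and Stone \cite{Orn,Sto}, a walk is recurrent exactly when this function is not integrable near $0$. \qed

\section{Proofs for invertible matrices}\label{S-inv}

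To cover Theorems \ref{T-diag} and \ref{T-coef} together, we let $\mu$ be a probability measure on $\GL(V_1)\times\dots\times\GL(V_k)$, where the $V_j$ are Euclidean spaces. We assume that each marginal is strongly irreducible and proximal. The index $j$ is omitted when a statement concerns one space at a time. In dimension one, the projective statements below are trivial.

\subsection{Preliminary statements}

Lines are represented by unit vectors, with distance $\dd(v,v')=\min\|v\pm v'\|$. We use the following theorem of P\'eneau \cite[Theorem 2]{Pen24}, which needs no moment. There are random lines $v_n=g_n\cdot v_{n-1}$, where $v_n$ is a function of $(g_i)_{i\le n}$, such that, uniformly in the unit vector $v$,
\begin{equation}\label{Pen}
\P\bigl(\dd(G_m\cdot v,v_m)>e^{-cm}\bigr)\le Ce^{-cm}.
\end{equation}
Applied to the transposes, it gives a line $y_\infty$, depending on $(g_i)_{i\ge1}$, such that, uniformly in $y$,
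\begin{equation}\label{PenT}
\P\bigl(\dd(G_m^{\rm T}\cdot y,y_\infty)>e^{-cm}\bigr)\le Ce^{-cm}.
\end{equation}
The laws $\nu$ of $v_0$ and $\nu^*$ of $y_\infty$ give no mass to hyperplanes \cite[Chapter III]{BL}. By compactness, $\sup_z\nu^*\{y:|\la y,z\ra|\le\kappa\}\to0$ as $\kappa\to0$, where $z$ ranges over the unit vectors.

\begin{lemma}\label{L-cross}
There is $\kappa>0$ such that, for all unit vectors $v,v',y,y'$, with probability at least $1-Ce^{-cm}$,
\[
\Bigl|\frac{\la y,G_mv'\ra\la y',G_mv\ra}{\la y,G_mv\ra\la y',G_mv'\ra}-1\Bigr|\le Ce^{-cm}
\quad\text{and}\quad
|\la y,G_m\cdot v\ra|\ge\kappa\exp\Bigl(-\sum_{i=1}^m\chi(g_i)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $v(t)=G_t\cdot v$ and $y(t)=(g_m\ldots g_{t+1})^{\rm T}\cdot y$, and define $v'(t),y'(t)$ in the same way. We first show that, with the required probability,
\begin{equation}\label{good}
|\la y(t),v(t)\ra|\ge\kappa\qquad\text{for some }t\in[m/3,2m/3].
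\end{equation}
Fix a unit vector $e$, and let $A,B$ be independent copies of $G_L$. Choose $\kappa$ small and then $L$ large so that, for every unit vector $z$, each of the events
\[
|\la B^{\rm T}\cdot e,A\cdot e\ra|\ge3\kappa,\qquad\dd(A\cdot z,A\cdot e)\le\kappa,\qquad\dd(B^{\rm T}\cdot z,B^{\rm T}\cdot e)\le\kappa
\]
has probability at least $0.9$.

Consider times $t\in[m/3,2m/3]$ spaced $2L$ apart. At time $t$, let $A$ and $B$ be the products of the $L$ letters before and after $t$. Take $z=v(t-L)$ in the second event and $z=y(t+L)$ in the third. The events of the first kind are independent. Those of the second kind have conditional probability at least $0.9$ when the letters are revealed forwards. The same holds for the third kind when they are revealed backwards. By Azuma's inequality, outside an event of probability $Ce^{-cm}$, each kind occurs at more than two thirds of the times. Then all three occur at some time, which proves \eqref{good}.

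By \eqref{Pen} and \eqref{PenT}, we may also assume that $\dd(v(t),v'(t))$ and $\dd(y(t),y'(t))$ are at most $Ce^{-cm}$ for all $t\in[m/3,2m/3]$. The ratio in the statement equals
\[
\frac{\la y(t),v'(t)\ra\la y'(t),v(t)\ra}{\la y(t),v(t)\ra\la y'(t),v'(t)\ra},
\]
so \eqref{good} gives the first inequality. It also gives $|\la y,G_mv\ra|\ge\kappa\prod_i\|g_i^{-1}\|^{-1}$, and the second inequality follows.
\end{proof}

The next lemma uses the fact that the defect of multiplicativity of the norm has about twice as many moments as $\chi$. This idea is due to P\'eneau \cite{Pen26}. Exponential approximation of the norm cocycle in $L^p$ under polynomial moments also appears in \cite{Jir26}.

\begin{lemma}\label{L-reg}
Under {\bf A2}, the function $b=\log(\|g_0v_{-1}\|/\|g_0\|)$ is regular.
\end{lemma}

\begin{proof}
Write $v_{-1}=G^-\cdot v_{-m-1}$ with $G^-=g_{-1}\ldots g_{-m}$. Apply Lemma \ref{L-cross} conditionally on $v_{-m-1}$, with $m=\lceil A\log t\rceil$ and $A$ large. Markov's inequality gives
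\[
\sup_y\P\bigl(|\la y,v_{-1}\ra|<e^{-t}\bigr)\le C(\log t)^\alpha t^{-\alpha},\qquad t\ge2 .
\]
We have $|b|\le\chi(g_0)$. We also have $|b|\le-\log|\la y,v_{-1}\ra|$, where $y$ is a leading right singular vector of $g_0$. Since $g_0$ and $v_{-1}$ are independent, $\P(|b|>t)\le C(\log t)^\alpha t^{-2\alpha}$. Hence $b\in L^q$ for some $q>2$.

Let $v=v_{-m-1}$. Resample the letters $g_i$ with $i<-m$, and denote by $v',b'$ the new values of $v,b$. Then
\[
b'-b=\log\frac{\|g_0G^-v'\|}{\|g_0G^-v\|}-\log\frac{\|G^-v'\|}{\|G^-v\|}.
\]
Condition on $g_0,v,v'$. Apply Lemma \ref{L-cross} to $G^-$, with $y'=e_1$ and with $y$ ranging over the vectors $e_i$ and $g_0^{\rm T}\cdot e_i$, where $(e_i)$ is an orthonormal basis. With probability at least $1-Ce^{-cm}$, all the ratios $\la y,G^-v'\ra/\la y,G^-v\ra$ agree up to a factor $1+O(e^{-cm})$. On this event, $|b'-b|\le Ce^{-cm}$. For $2<p<\min(q,3)$, Jensen's and H\"older's inequalities give $\|b-b^{[m]}\|_p\le\|b-b'\|_p\le Ce^{-cm}$.
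\end{proof}

\subsection{Reduction to positive matrices}

The stack used below is modelled on the pivotal times of Gou\"ezel \cite{Gou} and P\'eneau \cite{Pen24}. We need the resulting words to be exactly i.i.d.

\begin{proposition}\label{P-ren}
Without any moment assumption, there are bases of the spaces $V_j$ and a probability measure $\hat\mu$ on non-empty finite words with the following properties.

\noindent 1. The length of a word has an exponential moment.

\noindent 2. In each $V_j$, the product of the letters of a word satisfies {\bf A1}, up to sign.

\noindent 3. The stationary concatenation of i.i.d.\ words with law $\hat\mu$ is a sequence of i.i.d.\ letters with law $\mu$.
\end{proposition}

\begin{proof}
\textit{Step 1: the cones.} Choose $\kappa\in(0,1)$ such that $\sum_j\nu_j^*\{|\la y,z_j\ra|\le3\kappa\}<1/4$ for all unit vectors $z_j$. Let $(w_j)_j$ be a point of the support of the joint law of the $k$ lines $v_0$. Choose a basis of $V_j$ whose positive cone contains $w_j$ in its interior and defines a set of lines $U_j$ with diameter at most $\kappa/2$. Let $U'_j$ be a compact neighbourhood of $w_j$ in the interior of $U_j$.

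Call $G$ \emph{positive} if $G\cdot U_j\subseteq U'_j$ for all $j$. In each $V_j$, by connectedness, $G$ or $-G$ then maps the positive cone into itself. The directions of its columns lie in $U'_j$, so it satisfies {\bf A1} with a fixed $\varkappa$.

Let $r_i(G)=G^{\rm T}\cdot e_i$ be the directions of the rows of $G$ in an orthonormal basis. For a unit vector $r$ and a set of lines $Z$,
\begin{equation}\label{rows}
\max_i\dd(r_i(G),r)\le\varepsilon\ \text{ and }\ \inf_{z\in Z}|\la r,z\ra|\ge\kappa
\quad\Longrightarrow\quad\diam(G\cdot Z)\le C\varepsilon/\kappa .
\end{equation}
Indeed, $\la e_i,Gz\ra=\pm\|G^{\rm T}e_i\|(\la r,z\ra+O(\varepsilon))$, with signs that do not depend on $z$.

\textit{Step 2: two estimates.} Let $L$ be a large even integer, and put $\varepsilon_n=2e^{-cnL/2}$ with $c$ as in \eqref{PenT}. Let $E_n$ be the event that, in each $V_j$, all the $r_i(G_{nL})$ lie within $\varepsilon_n$ of $r_1(G_{nL})$, and that
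\[
|\la r_1(G_L),w_j\ra|\ge2\kappa\quad\text{if }n=1,\qquad
\dd\bigl(r_1(G_{nL}),r_1(G_{(n-1)L})\bigr)\le\varepsilon_n\quad\text{if }n\ge2 .
\]
For $L$ large, \eqref{PenT} gives $\P(E_1)\ge2/3$ and $\P(E_n^c)\le Ce^{-cnL/2}$ for $n\ge2$. Hence $\P(\bigcap_nE_n)\ge1/2$. We may assume that $\sum_n\varepsilon_n\le\kappa/2$. On $E_1\cap\dots\cap E_n$ we then have $|\la r_1(G_{nL}),z\ra|\ge\kappa$ for $z\in U_j$. So, for $L$ large, \eqref{rows} yields
\begin{equation}\label{small}
\diam(G_{nL}\cdot U_j)\le\kappa/2\qquad\text{on }E_1\cap\dots\cap E_n .
\end{equation}

Next, for $L$ large there is $p_0>0$ such that, for all non-empty sets of lines $Z_j$ with diameter at most $\kappa/2$,
\begin{equation}\label{push}
\P(G_L\cdot Z_j\subseteq U'_j\text{ for all }j)\ge p_0 .
\end{equation}
To see this, pick $z_j\in Z_j$, and let $U'_j$ contain the ball of radius $3\varepsilon$ around $w_j$. In $V_j$, put $y'_j=r_1(G_{L/2})$ and $v'_j=(g_L\ldots g_{L/2+1})\cdot w_j$. The families $(y'_j)$ and $(v'_j)$ are independent. So the probability that $|\la y'_j,z_j\ra|\ge2\kappa$ and $\dd(v'_j,w_j)<\varepsilon$ for all $j$ stays bounded below as $L\to\infty$. With probability tending to one, all the $r_i(G_L)$ lie within $o(1)$ of $y'_j$, and $G_L\cdot z_j$ lies within $\varepsilon$ of $v'_j$. All these bounds are uniform in $z_j$. Now \eqref{rows} gives \eqref{push}.

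\textit{Step 3: the stack.} Fix such an $L$, and measure time in blocks of $L$ letters. Let $G_{s,t}$ be the product of the blocks $s+1,\dots,t$. Say that $s$ is \emph{alive} at time $t\ge s$ if $E_1,\dots,E_{t-s}$ hold for the blocks following $s$.

We maintain a stack of times, equal to $(0)$ at time $0$. At time $t\ge1$, let $s$ be its top element. If $G_{s,t}$ is positive, push $t$ onto the stack. Otherwise, remove elements from the top until the top element is alive at time $t$. If this empties the stack, push $t$.

After each step the top element is alive. By \eqref{small} and \eqref{push}, the conditional probability of a push at the next step is at least $p_0$. Call a time \emph{permanent} if it is pushed and never removed. A pushed time stays alive forever, and so is permanent, with conditional probability at least $1/2$. The conditional probability that it dies after exactly $n$ steps is at most $Ce^{-cn}$. After its death we wait for the next push and repeat the argument. It follows that the first positive permanent time $T_1$ has an exponential moment.

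\textit{Step 4: regeneration.} Let $B$ be the event that $0$ is never removed, so that $\P(B)\ge1/2$. Let $B_t$ be the same event for the procedure started afresh at time $t$. If $t$ is pushed, then until its removal the part of the stack from $t$ upwards follows this fresh procedure. Thus a pushed time $t$ is permanent exactly when $B_t$ occurs. In that case, the elements below $t$ are never removed either.

Let $A_t$ be the event that the stack equals $(0,t)$ after step $t$. It depends only on the first $t$ blocks, it implies that $G_{0,t}$ is positive, and
\[
B\cap\{T_1=t\}=A_t\cap B_t .
\]
Hence, under $\P(\cdot|B)$, the sequence after $T_1$ is independent of the word before $T_1$, and it again has law $\P(\cdot|B)$. So under $\P(\cdot|B)$ the words between permanent times are i.i.d. Their law $\hat\mu$ satisfies assertions 1 and 2.

Under $\P$, the event $\{T_1=t\}$ is likewise the intersection of $B_t$ with an event depending on the first $t$ blocks. So after $T_1$ the original sequence is a concatenation of i.i.d.\ words with law $\hat\mu$. The ergodic averages of such a concatenation converge to the expectations under its stationary version. They also converge to the expectations under $\mu^{\otimes\Z}$. This proves assertion 3.
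\end{proof}

\begin{proposition}\label{P-coc}
Let $F_n\in\R^k$ have the coordinates $\log\|g_nv_{n-1}\|$, computed in $V_1,\dots,V_k$. On a stationary extension we have $F_n=Y_n+u_n-u_{n-1}$, with $(Y_n)$ regenerative. If every marginal of $\mu$ satisfies {\bf A2}, this can be achieved with i.i.d.\ variables $Y_n$ as in \eqref{cob}, where $\ell(g)$ has the coordinates $\log\|g\|$.
\end{proposition}

\begin{proof}
The second assertion follows from Lemma \ref{L-reg} and Theorem \ref{T-coup}.

For the first, realize $(g_n)$ as the stationary concatenation of Proposition \ref{P-ren}. By \eqref{Pen}, the line $v_n$ is the almost sure limit of $(g_n\ldots g_{n-m})\cdot w_j$. At the end of a word, it is therefore the stationary direction of the product of positive matrices from Section \ref{S-pos}. Changing the norm alters the cocycle by a coboundary. So, up to a coboundary, the sum of $F_n$ over a word is a function $\ell$ of that word plus the regular function with coordinates \eqref{b}.

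Apply Theorem \ref{T-coup} with words as letters. Between two points of $\cC$, the rearranged words $x'_i$ have the same total length as the original ones. Lay them out over the same time interval. Set $Y_n=\ell(x'_i)+\beta(x'_i)+z_i$ if $x'_i$ ends at time $n$, and $Y_n=0$ at all other times.

Make the whole structure stationary in $n$ by biasing the law with the length of one original word and placing the origin uniformly in that word. The letters $g_n$ are then i.i.d.\ with law $\mu$. Almost surely, the ergodic averages of $(Y_n)$ converge to those of the regenerative sequence built from the i.i.d.\ pairs $(x'_i,z_i)$. As $(Y_n)$ is stationary, it has that law. Between the times given by $\cC$, the sum of $F_n-Y_n$ is a difference of boundary terms. We define $u_n$ from these terms, as at the end of the proof of Theorem \ref{T-coup}.
\end{proof}

\subsection{Proof of Theorem \ref{T-coef}}

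Apply Proposition \ref{P-coc} with $k=1$, and put $a_n=e^{u_n}v_n$. Then $g_na_{n-1}=\pm e^{Y_n}a_n$, and $\log\|G_nv_0\|-W_n=u_n-u_0$ is tight. By \eqref{PenT}, all the rows of $G_n$ converge in direction to $y_\infty$. Hence $\|G_nv\|/\|G_nv_0\|$ converges in probability to $|\la y_\infty,v\ra|/|\la y_\infty,v_0\ra|$. This limit lies in $(0,\infty)$ almost surely, since $y_\infty$ is independent of $v_0$ and $\nu^*$ gives no mass to hyperplanes. Finally, $|\la f,G_n\cdot v\ra|$ converges in law to $|\la f,v_0\ra|$, which is almost surely positive. This proves \eqref{tight}. \qed

\subsection{Proof of Theorem \ref{T-diag}}

Let $G$ be the group of real points of the Zariski closure of $\Gamma_\mu$. Let $\mathfrak a$ be a Cartan subspace, $\mathcal P$ the flag variety, and $\sigma:G\times\mathcal P\to\mathfrak a$ the Iwasawa cocycle. We use the following standard facts, see \cite[Chapters 6, 8 and 10]{BQ}. None of them needs a moment.

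(a) There are irreducible proximal representations $(\rho_j,V_j)$, $1\le j\le k$, whose highest weights $\varpi_j$ form a basis of $\mathfrak a^*$. There are Euclidean norms on the $V_j$, and equivariant maps $L_j$ from $\mathcal P$ to the lines of $V_j$, such that $\varpi_j(\sigma(g,\eta))=\log\|\rho_j(g)v\|$ for unit vectors $v\in L_j(\eta)$. The semigroups $\rho_j(\Gamma_\mu)$ are strongly irreducible and proximal.

(b) There are stationary flags $\eta_n^\pm=g_n\eta_{n-1}^\pm$, where $\eta_n^+$ depends on $(g_i)_{i\le n}$ and $\eta_n^-$ depends on $(g_i)_{i>n}$. Their laws give no mass to proper subvarieties. Being independent, $\eta_n^+$ and $\eta_n^-$ are therefore almost surely opposite.

(c) The group $G$ acts transitively on pairs of opposite flags. The stabilizer of the standard pair $(o^+,o^-)$ is $K_0\exp\mathfrak a$, where $K_0$ is a compact group commuting with $\exp\mathfrak a$. Moreover, $\sigma(m\exp X,o^+)=X$ for $m\in K_0$ and $X\in\mathfrak a$.

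By \eqref{Pen}, $L_j(\eta_n^+)$ is the line $v_n$ of the representation $\rho_j$. So Proposition \ref{P-coc} and (a) give
\[
\sigma(g_n,\eta_{n-1}^+)=Y_n+u_n-u_{n-1}\quad\text{in }\mathfrak a,
\]
with $(Y_n)$ regenerative. The number $\chi(\rho_j(g))$ is a fixed non-negative combination of the simple roots, evaluated at the Cartan projection of $g$. It is therefore at most $C(1+\log\|\operatorname{Ad}g\|)\le C(1+\chi(g))$. Thus {\bf A2} passes to each $\rho_j$, and under {\bf A2} we may take the $Y_n$ i.i.d.

By (b) and (c), we can choose $B_n\in G$, as a fixed measurable function of $(\eta_n^+,\eta_n^-)$, such that $B_no^\pm=\eta_n^\pm$ and $\sigma(B_n,o^+)=0$. The cocycle identity then gives
\[
B_n^{-1}g_nB_{n-1}=m_n\exp(Y_n+u_n-u_{n-1}),\qquad m_n\in K_0 .
\]
Adjoin an independent Haar distributed element $k_0\in K_0$, and define $k_n=m_nk_{n-1}$ for $n\in\Z$. This is again a stationary extension. The elements $C_n=B_nk_n\exp(u_n)$ satisfy $g_nC_{n-1}=C_n\exp(Y_n)$. Finally, the group $\exp\mathfrak a$ is diagonal with positive entries in some basis of $\R^d$. Absorbing this change of basis in $C_n$, we obtain \eqref{Floq}. \qed

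\begin{thebibliography}{99}

\bibitem{AGD} L. Arnold, V. M. Gundlach, L. Demetrius, Evolutionary formalism for products of positive random matrices. \emph{Ann. Appl. Probab.} 4 (1994).

\bibitem{BQ} Y. Benoist, J.-F. Quint, \emph{Random walks on reductive groups}. Springer, 2016.

\bibitem{Bir} G. Birkhoff, Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85 (1957).

\bibitem{BL} P. Bougerol, J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}. Birkh\"auser, 1985.

\bibitem{CSXZ} Z.-J. Cai, Q.-M. Shao, H. Xiao, Z.-S. Zhang, Berry--Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment. arXiv:2610.33342.

\bibitem{CDM} C. Cuny, J. Dedecker, F. Merlev\`ede, On the Koml\'os, Major and Tusn\'ady strong approximation for some classes of random iterates. \emph{Stochastic Process. Appl.} 128 (2018).

\bibitem{FK} H. Furstenberg, H. Kesten, Products of random matrices. \emph{Ann. Math. Statist.} 31 (1960).

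\bibitem{Gor} M. I. Gordin, The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188 (1969).

\bibitem{Gou} S. Gou\"ezel, Exponential bounds for random walks on hyperbolic spaces without moment conditions. \emph{Tunisian J. Math.} 4 (2022).

\bibitem{GQX} I. Grama, J.-F. Quint, H. Xiao, Local limit theorem for the operator norm of products of random matrices. arXiv:2607.19873.

\bibitem{Hen} H. Hennion, Limit theorems for products of positive random matrices. \emph{Ann. Probab.} 25 (1997).

\bibitem{HH01} H. Hennion, L. Herv\'e, \emph{Limit theorems for Markov chains and stochastic properties of dynamical systems by quasi-compactness}. Lecture Notes in Math. 1766, Springer, 2001.

\bibitem{HH08} H. Hennion, L. Herv\'e, Stable laws and products of positive random matrices. \emph{J. Theoret. Probab.} 21 (2008).

\bibitem{Hoe} W. Hoeffding, A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948).

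\bibitem{Jir16} M. Jirak, Berry--Esseen theorems under weak dependence. \emph{Ann. Probab.} 44 (2016).

\bibitem{Jir26} M. Jirak, Optimal Cram\'er-type moderate deviation principles, optimal transport and weak dependence. arXiv:2612.02925.

\bibitem{KMT} J. Koml\'os, P. Major, G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).

\bibitem{LeP} \'E. Le Page, Th\'eor\`emes limites pour les produits de matrices al\'eatoires. In \emph{Probability measures on groups}, Lecture Notes in Math. 928, Springer, 1982.

\bibitem{Mar} K. Marton, A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32 (1986).

\bibitem{Orn} D. S. Ornstein, Random walks. I. \emph{Trans. Amer. Math. Soc.} 138 (1969).

\bibitem{Ose} V. I. Oseledets, A multiplicative ergodic theorem. \emph{Trans. Moscow Math. Soc.} 19 (1968).

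\bibitem{Pen24} A. P\'eneau, Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions. arXiv:2402.05751.

\bibitem{Pen26} A. P\'eneau, Convergence to stable laws for products of random matrices. arXiv:2601.04863.

\bibitem{Sto} C. J. Stone, On the potential operator for one-dimensional recurrent random walks. \emph{Trans. Amer. Math. Soc.} 136 (1969).

\bibitem{XGL} H. Xiao, I. Grama, Q. Liu, Edgeworth expansion and large deviations for the coefficients of products of positive random matrices. arXiv preprint, 2022.

\end{thebibliography}

\end{document}
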